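\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\NE}{\overline{NE}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Div}{div}

\title{A short proof of the foliated cone theorem for threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Spicer's cone theorem for co-rank 1 foliations on
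threefolds. Wronskians along the leaves, together with a lower bound for the
slopes of jet bundles, take the place of the resolution of foliation
singularities, the construction of separatrices and the minimal model program.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The ground field is $\mathbb C$, and $\Delta$ always denotes an effective
$\R$-divisor. Miyaoka showed that if the canonical divisor $K_\F$ of a foliation
is negative on a general complete intersection curve, then the leaves of $\F$
contain rational curves. A cone theorem does the same for every $K_\F$-negative
extremal ray. Such theorems are known for rank 1 foliations, \cite{BM16},
\cite{CS23}, and for algebraically integrable foliations, \cite{ACSS}. Our aim
is to give a simpler proof of the following result of Spicer,
\cite[Theorem 1.1]{Spi20}:

\begin{theorem}
\label{t_cone}
Let $\F$ be a co-rank 1 foliation on a projective $\Q$-factorial klt threefold
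$X$, and assume that $(\F,\Delta)$ is canonical. Then
\[
\NE(X)=\NE(X)_{K_\F+\Delta\geq 0}+\sum \R_+[L_i],
\]
where the $L_i$ are rational curves tangent to $\F$ and
$-6\leq (K_\F+\Delta)\cdot L_i<0$. The $(K_\F+\Delta)$-negative extremal rays
are locally discrete in the half space $K_\F+\Delta<0$.
\end{theorem}

In \cite{Spi20} the foliation is also assumed to be non-dicritical. We will not
use this hypothesis.

The original proof relies on Cano's resolution theorem \cite{Can04}, the
separatrices of Camacho--Sad and Cano--Cerveau \cite{CC92}, McQuillan's local
classification and minimal model program (MMP) for foliated surfaces
\cite{McQ08}, dlt modifications, the extension theorem for differential forms,
and an algebraicity criterion for leaves. The theorem has since been extended to
wider classes of pairs on threefolds, see \cite{CS21}, \cite{CM24}, \cite{MV26},
and these extensions also depend on resolution of foliation singularities and on
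separatrices. Cascini and Spicer \cite{CS26} use the analytic MMP to treat
co-rank 1 foliations in any dimension, provided that they have local first
integrals.

We need none of these tools. Besides foliated bend and break, which \cite{Spi20}
also uses, our inputs are classical results which do not involve foliations. The
main ones are Hironaka's theorem, the Nakai--Moishezon criterion, semistability
of tensor products on a curve, and the fact that klt singularities are quotient
singularities in codimension 2.

Here is an outline. Let $H$ be a nef divisor supporting a negative extremal ray.
If $H$ fails to be big on $X$, or on a surface in $X$, then bend and break
applies as in \cite{Spi20}. Otherwise the ray is spanned by a curve which is
\emph{isolated} in the sense of Definition \ref{d_isolated}. This is the
difficult case, and we settle it by the following:

\begin{theorem}
\label{t_curve}
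Let $\F$ be a co-rank 1 foliation on a normal projective $\Q$-factorial
threefold $X$, and assume that $(\F,\Delta)$ is log canonical. Let $C$ be an
isolated curve with $(K_\F+\Delta)\cdot C<0$. Then $C$ is rational,
$(K_\F+\Delta)\cdot C\geq -2$, and every germ of a first integral of $\F$ at a
smooth point of $C$ is constant on $C$.
\end{theorem}

A double cover of a neighborhood of $C$ reduces us to the case where $C$ has
positive genus, and we must then show that $(K_\F+\Delta)\cdot C\geq0$. There
are three steps.
\begin{enumerate}
\item Along $C$, the slopes of the bundle $\J^d$ of $d$-jets of functions on $X$
are at least $-c$, where $c$ is independent of $d$.
\item The Wronskian along the leaves gives a map
$(\J^d)^{\otimes N}\to\OO(mK_\F)|_C$ with $m/N=d/3$. By normality it is defined
everywhere, whatever the singularities. If $X$ and $\F$ are smooth at just one
point of $C$, then the map is nonzero. Hence $mK_\F\cdot C\geq-cN$, and letting
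$d\to\infty$ gives $K_\F\cdot C\geq 0$.
\item In general, (1) and (2) produce a valuation whose foliated log discrepancy
is at most $(K_\F+\Delta)\cdot C$, and log canonicity concludes.
\end{enumerate}

Several of the ideas come from elsewhere. Jets along a curve are functions on
the graphic neighborhood of Bogomolov and McQuillan \cite{BM16}; see also
\cite{Bos01}. The use of Wronskians to prove positivity goes back to Arakelov
\cite{Ara71}. Harder--Narasimhan filtrations of algebras are compared with log
discrepancies in \cite{XZ20}. Other debts are noted where they occur.

\section{Set up and preliminary results}

A {\bf foliation} on a normal variety is a saturated subsheaf of the tangent
sheaf which is stable under Lie bracket. Its canonical divisor is given by the
dual of its determinant. Both the variety and the foliation are smooth outside a
set of codimension 2. A {\bf first integral} is a non-constant local holomorphic
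function killed by the foliation.

From now on $X$ is a normal projective $\Q$-factorial threefold and $\F$ is a
foliation of rank 2 on $X$. We write $\Delta=\sum\delta_jD_j$ with the $D_j$
distinct prime divisors.

\subsection{Discrepancies}
Let $\pi\colon Y\to X$ be a birational morphism with $Y$ smooth, let $\F_Y$ be
the induced foliation and let $E\subset Y$ be a prime divisor. Put
$\epsilon(E)=0$ if $E$ is invariant and $\epsilon(E)=1$ if not. Given any first
integral near a general point of $E$, the divisor $E$ is invariant exactly when
that function is constant on it.

\begin{defn}
The {\bf discrepancy} $a(E,\F,\Delta)$ is the coefficient of $E$ in
$K_{\F_Y}-\pi^*(K_\F+\Delta)$, and the {\bf log discrepancy} is
$\ld(E,\F,\Delta)=a(E,\F,\Delta)+\epsilon(E)$. The pair $(\F,\Delta)$ is
{\bf canonical} if $a\geq 0$, and {\bf log canonical} if $\ld\geq 0$, for all
exceptional divisors $E$.
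\end{defn}

Let $\sigma$ be a nonzero rational section of $\det\F$, with divisor
$Z\sim-K_\F$. It is a bivector field, so it can be evaluated on 2-forms. We have
\begin{equation}
\label{e_ld}
\ld(E,\F,\Delta)=\ord_E\pi^*(Z-\Delta)-\min_\theta\ \ord_E\sigma(\theta),
\end{equation}
where $\theta$ runs over the stalk of $\Omega^2_Y(\log E)$ at the generic point
of $E$. Indeed, if $\sigma$ is replaced by a local generator of $\det\F_Y$, then
the minimum is $-\epsilon(E)$.

\begin{remark}
\label{r_coeff}
If $(\F,\Delta)$ is log canonical, then $\delta_j\leq\epsilon(D_j)$, so that
$\ld\geq0$ for non-exceptional divisors as well. To see this, take coordinates
$x,y,z$ at a general point of $D_j=\{x=0\}$. By \eqref{e_ld} the blow up of
$(x,y)$ with weights $(k,1)$ has log discrepancy at most
$k(\epsilon(D_j)-\delta_j)+1$, and $k$ is arbitrary.
\end{remark}

\subsection{Tangent curves}
We use the strongest form of \cite[Definition 2.24]{Spi20}.

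\begin{defn}
A curve $C\subset X$ is {\bf tangent} to $\F$ if every divisor over $X$ with
centre $C$ is invariant. It is {\bf strongly transverse} if some germ of a first
integral at a smooth point of $C$ is not constant on $C$.
\end{defn}

If $C\not\subset\sing(X)\cup\sing(\F)$, then a first integral at a general point
of $C$ shows that tangency has its usual meaning. The next lemma is the only
place where we need more than log canonicity.

\begin{lemma}
\label{l_tangent}
Suppose that $X$ is klt and $(\F,\Delta)$ is canonical. Then a curve $C$ which
is not tangent to $\F$ is strongly transverse.
\end{lemma}
\begin{proof}
A klt variety has quotient singularities outside a set of codimension 3,
\cite[Proposition 9.3]{GKKP11}. By Artin approximation,
\cite[Corollary 2.6]{Art69}, there is therefore an \'etale map $V_0/G\to X$
whose image meets $C$, where $V_0$ is smooth and $G$ is a finite group acting
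freely in codimension 1. Let $\F_0$ be the induced foliation on $V_0$. Passing
from a divisor over $X$ to one above it over $V_0$ preserves $\epsilon$, and by
\eqref{e_ld} it multiplies $\ld$ by the ramification index. Since $\F$ is
canonical, this gives:

\smallskip
$(*)$ \emph{An exceptional divisor $E$ over $V_0$ with $\ld(E,\F_0)\leq0$ is
invariant and has discrepancy $0$.}
\smallskip

By assumption there is a non-invariant divisor $E$ over $V_0$ whose centre $C_0$
is a curve above $C$. We reach $E$ by repeatedly blowing up its centre,
\cite[Lemma 2.45]{KM98}, shrinking each time to make the centre smooth. Denote
the foliations by $\F_i$, the centres by $C_0,\dots,C_{k-1}$ and the exceptional
divisors by $E_1,\dots,E_k=E$.

We claim that $\ld(E_{i+1},\F_i)\leq 0$ whenever $C_i\subset\sing(\F_i)$. Near a
general point of $C_i$, let $I=(x,y)$ be its ideal and let
$\omega=\omega_1dx+\omega_2dy+\omega_3dz$ define $\F_i$, so that
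$\omega_1,\omega_2,\omega_3\in I$. Following Kupka \cite{Kup64}, define a vector
field $\xi$ by $d\omega=i_\xi(dx\wedge dy\wedge dz)$. Then $i_\xi d\omega=0$,
and $i_\xi\omega=0$ by integrability. So the flow of $\xi$ preserves $\omega$,
and hence its zero set $C_i$. This says that
$\partial_y\omega_3-\partial_z\omega_2$ and
$\partial_z\omega_1-\partial_x\omega_3$ lie in $I$, whence $\omega_3\in I^2$.
Thus $\omega_1/y$, $\omega_2/x$ and $\omega_3/xy$ have no pole along $E_{i+1}$,
and the claim follows from \eqref{e_ld}.

By the claim and $(*)$, the blow ups are crepant with invariant exceptional
divisors for as long as their centres lie in the singular loci. Since $E_k$ is
not invariant, there is a first $i<k$ with $C_i\not\subset\sing(\F_i)$. Let $t$
be a first integral at a general point $q\in C_i$. It is not constant on $C_i$,
because $E$ is not invariant. This forces $i=0$, since otherwise $C_i$ lies in
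the invariant divisor $E_i$. The stabilizer of $q$ in $G$ fixes $C_0$ pointwise.
Averaging $t$ over it gives the required first integral on $X$.
\end{proof}

\subsection{Bend and break}
The following is due to Miyaoka, see \cite{Miy87}, \cite[Theorem 9.0.2]{SB92}
and \cite{BM16}. The case $\G=T_V$ is \cite{MM86}.

\begin{theorem}
\label{t_bb}
Let $\G$ be a foliation on a normal projective variety $V$ of dimension $n$, and
let $M,H_1,\dots,H_{n-1}$ be ample divisors. Let $\Gamma$ be a general complete
intersection of large multiples of the $H_i$. If $K_\G\cdot\Gamma<0$, then a
general point of $\Gamma$ lies on a rational curve $\Sigma$ tangent to $\G$ such
that
\[
M\cdot\Sigma\leq 2n\,\frac{M\cdot\Gamma}{-K_\G\cdot\Gamma}.
\]
\end{theorem}

\section{Wronskians and adjunction}

For a coherent sheaf $L$ on a complex space, let $\PP^n(L)$ be its sheaf of
principal parts of order $n$ and let $j^n\colon L\to\PP^n(L)$ be the $n$-jet,
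see \cite[\S16]{EGA}. A {\bf differential operator}
$D\colon L_1\times\dots\times L_N\to L$ of order $\leq d$ is a map of the form
$\phi(j^ds_1\otimes\dots\otimes j^ds_N)$, where $\phi$ is $\OO$-linear. In this
case $j^n\circ D$ is a differential operator of order $\leq n+d$. This is the
Leibniz rule, in the form of the natural maps
$\PP^{n+d}(L)\to\PP^n(\PP^d(L))$ and
$\PP^n(L)\otimes\PP^n(L')\to\PP^n(L\otimes L')$.

Given $r$ and $d$, let $\alpha$ and $\beta$ run over the multi-indices in
$\mathbb N^r$ of degree at most $d$. Let $N$ be their number, and set
\[
m=\sum_\beta\beta_1=\dots=\sum_\beta\beta_r=\frac{Nd}{r+1}.
\]
What matters is that $m/N\to\infty$ as $d\to\infty$.

\begin{lemma}
\label{l_wronskian}
Let $\G$ be a foliation of rank $r$ on a normal complex space. For every $d$
there is a differential operator $\Wr_\G\colon\OO^{\times N}\to\OO(mK_\G)$ such
that, for all functions $h,f_1,\dots,f_r$,
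\[
\Wr_\G\big((hf^\beta)_\beta\big)=h^N\,(df_1\wedge\dots\wedge df_r|_\G)^m.
\]
Its value along a leaf depends only on the restrictions of its arguments to that
leaf.
\end{lemma}
\begin{proof}
Where the space and $\G$ are smooth, take coordinates $z_1,\dots,z_r$ along the
leaves and put
\[
\Wr_\G\big((g_\beta)_\beta\big)=
\det\Big(\frac{1}{\alpha!}\,\partial_z^\alpha g_\beta\Big)_{\alpha,\beta}\,
(dz_1\wedge\dots\wedge dz_r)^m.
\]
A change of coordinates acts on Taylor polynomials by a block triangular matrix.
Its diagonal blocks are the symmetric powers of the Jacobian matrix, so its
determinant is the $m$-th power of the Jacobian. Thus we get a well defined
linear map $\PP^d(\OO)^{\otimes N}\to\OO(mK_\G)$ outside a set of codimension 2.
It extends everywhere because the target is reflexive.

Multiplication by $h$ acts on Taylor polynomials with determinant $h^N$. If the
$f_i$ are coordinates on a leaf we may take $z_i=f_i$, and the matrix
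$(\partial_z^\alpha z^\beta/\alpha!)$ is unitriangular. This proves the formula
for general jets of the $f_i$, and hence for all.
\end{proof}

As a first application we recover adjunction. The statement is known, see
\cite[Proposition 3.4]{Spi20}, \cite{AD14} and \cite{CS23}.

\begin{proposition}
\label{p_adjunction}
Let $S\subset X$ be a prime divisor with normalization $\nu\colon S^\nu\to S$.
Let $\G$ be the foliation of rank $r=2-\epsilon(S)$ on $S^\nu$ which is
generically $T_S\cap\F$. Then
$\nu^*(K_\F+\epsilon(S)S)\sim_\Q K_\G+\Theta$ with $\Theta\geq0$.
\end{proposition}
\begin{proof}
Put $D=K_\F+\epsilon(S)S$ and work on an affine open set on which
$kS=\Div(s)$. If $S$ is invariant let $\F'=\F$. Otherwise let
$\F'=\F\cap\ker ds$, and embed $\OO(K_{\F'})$ in $\OO(D)$ by wedging with
$\frac1k\,d\log s$. In both cases the general leaves of $\G$ are leaves of
$\F'$. We obtain an isomorphism $\OO(K_\G)\cong\OO(D)|_S$ at the generic point
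of $S$, which does not depend on $s$.

In codimension 1 the sheaf $\OO(K_\G)$ is generated by forms
$\theta=df_1\wedge\dots\wedge df_r|_\G$ with the $f_i$ regular on $S^\nu$. So it
is enough to show that such a $\theta$, viewed as a rational section of the
$\Q$-line bundle $\nu^*D$, has no pole along any prime divisor
$P\subset S^\nu$.

Fix a nonzero $h$ in the conductor of $S$. Each $hf^\beta$ is regular on $S$,
and so lifts to a regular function $g_\beta$ on our affine open set. For $d$
sufficiently divisible, $\Wr_{\F'}((g_\beta)_\beta)$ is a regular section of the
line bundle $\OO(mD)$, and it pulls back to $h^N\theta^m$. Hence
$N\ord_Ph+m\ord_P\theta\geq0$. Now let $d\to\infty$.
\end{proof}

\section{Order functions and log canonical foliations}
\label{s_order}

Fix a curve $C\subset X$, and let $\Lambda=\OO_{X,C}$ be the local ring of $X$ at its
generic point. In this section we extend the inequality $\ld\geq 0$ from divisors to a class of
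functions on $\Lambda$.

\begin{defn}
An {\bf order function} is a map $w\colon\Lambda\to[0,\infty]$ with $w(1)=0$ and
$w(0)=\infty$ such that, for all $f,g$ and all $k\geq1$,
\[
w(f+g)\geq\min\{w(f),w(g)\},\quad w(fg)\geq w(f)+w(g),\quad w(f^k)=kw(f).
\]
If $kD$ has local equation $f\in\Lambda$, we put $w(D)=w(f)/k$.
\end{defn}

Choose nonzero rational sections $\tau$ of $\det T_X$ and $\sigma$ of $\det\F$
which are regular at the generic point of $C$, and let $Z=\Div(\sigma)$. After
multiplying $\sigma$ by an element of $\Lambda$ we may assume that, in
$\operatorname{Spec}\Lambda$, the divisor $Z$ is nonzero and its support contains
that of $\Div(\tau)$. Fix $l>0$ with $lZ$ Cartier, and let $h\in\Lambda$ be a
local equation of $lZ$.

\begin{proposition}
\label{p_order}
Suppose that $(\F,\Delta)$ is log canonical. Let $w$ be an order function with
$w(h)<\infty$, and let $b,b'$ be real numbers such that, for all
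$f_i\in\Lambda$,
\begin{equation}
\label{e_bracket}
\begin{aligned}
w\big(\sigma(df_1\wedge df_2)\big)&\geq w(f_1)+w(f_2)+b,\\
w\big(\tau(df_1\wedge df_2\wedge df_3)\big)&\geq w(f_1)+w(f_2)+w(f_3)+b'.
\end{aligned}
\end{equation}
Then $b\leq w(Z)-\sum\delta_jw(D_j)$.
\end{proposition}

Step 1 below is the usual construction of a multiplicative seminorm, compare
\cite[\S1.3.2]{BGR84} and \cite[Theorem 1.2.1]{Ber90}. Step 2 is in the spirit
of \cite{JM12} and \cite{Tem16}.

\begin{proof}
\emph{Step 1: we replace $w$ by a valuation.}
Let $u$ be an order function satisfying \eqref{e_bracket}, and suppose
$u(g)<\infty$. The non-decreasing limit
\[
u_g(f)=\lim_{k\to\infty}\big(u(g^kf)-ku(g)\big)
\]
is an order function with $u_g\geq u$ and $u_g(gf)=u(g)+u_g(f)$. It also
satisfies \eqref{e_bracket}. Indeed, put $G=g^k$. Expanding with
$G^2df_i=G\,d(Gf_i)-Gf_i\,dG$ gives
\[
u\big(G^4\sigma(df_1\wedge df_2)\big)\geq u(Gf_1)+u(Gf_2)+2u(G)+b.
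\]
Now subtract $4u(G)$ and let $k\to\infty$. The case of $\tau$ is the same.

Consider the order functions $u\geq w$ which satisfy \eqref{e_bracket} and have
$u(hf)=w(h)+u(f)$ for all $f$. They include $w_h$ and are closed under suprema
of chains, so by Zorn's lemma there is a maximal one, $v$. By maximality $v_g=v$
whenever $v(g)<\infty$. Therefore $v(fg)=v(f)+v(g)$ for all $f$ and $g$.

The prime ideal $\mathfrak p=v^{-1}(\infty)$ does not contain $h$. If it were
nonzero, it would define a prime divisor not contained in $Z$. Take coordinates
$f_1,f_2,f_3\in\Lambda$ at a general point of this divisor, with
$f_1\in\mathfrak p$. Then
$\tau(df_1\wedge df_2\wedge df_3)\notin\mathfrak p$, contrary to
\eqref{e_bracket}. So $v$ extends to a real valuation of $\mathbb C(X)$.

Since $v(Z)=w(Z)$ and $v\geq w$, it remains to prove $b\leq v(Z-\Delta)$. As
$d\log$ takes quotients to differences, \eqref{e_bracket} shows that for all
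$x_i\in\mathbb C(X)^*$ we have
\begin{gather*}
v\big(\sigma(d\log x_1\wedge d\log x_2)\big)\geq b,\\
v\big(\tau(d\log x_1\wedge d\log x_2\wedge d\log x_3)\big)\geq b'.
\end{gather*}

\emph{Step 2: we compare $v$ with divisors.}
Given $\eta>0$, choose $x_1,x_2,x_3$ for which the left side of the last
inequality is within $\eta$ of its infimum. Put
$\varphi_{ij}=\sigma(d\log x_i\wedge d\log x_j)$. These functions are not all
zero. Take a resolution $\pi\colon Y\to X$ on which they generate an invertible
fractional ideal, and on which a simple normal crossing divisor $E$ supports
$\pi^*Z$, $\pi^*\Delta$ and the divisors of the $x_i$ and of the nonzero
$\varphi_{ij}$.

We work in the local ring of $Y$ at the centre of $v$. There one of the
$\varphi_{ij}$, say $\varphi$, generates the fractional ideal. Choose a basis
$d\log y_1,d\log y_2,d\log y_3$ of $\Omega^1_Y(\log E)$. The $d\log x_i$ are
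expressed in this basis by a matrix of regular functions. Its determinant $q$
satisfies $v(q)\leq\eta$, by the choice of the $x_i$. By Cramer's rule,
\[
\sigma\big(\Omega^2_Y(\log E)\big)\subset \varphi q^{-2}\,\OO_Y.
\]
By \eqref{e_ld}, log canonicity and Remark \ref{r_coeff}, the inequality
\[
\Div(\varphi q^{-2})\leq\pi^*(Z-\Delta)
\]
holds along every component of $E$. It holds along the other prime divisors
because $q$ is regular. Applying $v$ gives
$b\leq v(\varphi)\leq v(Z-\Delta)+2\eta$, and $\eta$ is arbitrary.
\end{proof}

\section{$K_\F$-negative isolated curves}

\begin{defn}
\label{d_isolated}
An integral curve $C\subset X$ is {\bf isolated} if for every subvariety $V$
with $C\subsetneq V\subseteq X$ there is a line bundle $M$ on $X$ with
$M\cdot C<0$ and $H^0(V,M|_V)\neq0$.
\end{defn}

In this section we fix an isolated curve $C$ and prove Theorem \ref{t_curve}.

\subsection{A double cover}
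\label{s_cover}
We define a normal complex space $p\colon U\to X$, an effective Cartier divisor
$T$ on $U$ and a number $\epsilon\in\{0,1\}$. If $C$ is not rational, we take
$U=X$, $T=0$ and $\epsilon=0$.

If $C$ is rational, choose four smooth points of $C$. Near each, choose a
holomorphic function $t_i$ on $X$ which restricts to a coordinate on $C$ centred
at that point. If $C$ is strongly transverse we take the $t_i$ to be first
integrals, by subtracting four general small constants from a single one, and we
set $\epsilon=0$. Otherwise we set $\epsilon=1$.

Let $U_0$ be a small analytic neighborhood of $C$ which deformation retracts
onto $C$. The $t_i$ define a Cartier divisor $T_0$ on $U_0$ with
$T_0\cdot C=4$. Its class in $H^2(U_0,\mathbb Z/2)=H^2(C,\mathbb Z/2)$ vanishes,
so $\OO(T_0)$ has a square root by the Kummer sequence. Let $p\colon U\to U_0$
be the normalization of the associated double cover, and let $T$ be the Cartier
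divisor with $2T=p^*T_0$.

In all cases the reduced preimage $C'$ of $C$ is irreducible, and $p$ is a local
isomorphism at its general point. Let $\gamma\colon B\to C'\subset U$ be the
normalization. Then \emph{$B$ has genus at least $1$}. We write $L\cdot B$ for
$\deg\gamma^*L$. If $\F_U$ is the induced foliation on $U$, then
\begin{equation}
\label{e_hurwitz}
K_{\F_U}\leq p^*K_\F+\epsilon T\qquad\text{and}\qquad K_U\leq p^*K_X+T.
\end{equation}
Indeed, over a general point of a branch divisor $p$ is
$(x,y,z)\mapsto(x^2,y,z)$, where $\F=\langle\partial_y,\partial_z\rangle$ if the
divisor is invariant and $\F=\langle\partial_x,\partial_y\rangle$ if it is not.

\subsection{Slopes of jets}
The foliation plays no role in this subsection. For a vector bundle $\E$ on $B$,
let $\mu_{\max}(\E)$ and $\mu_{\min}(\E)$ be its extreme Harder--Narasimhan
slopes. For a meromorphic section $e$ of $\E$, let $\mu(e)$ be the largest value
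of $\mu_{\min}$ on a subbundle containing $e$, and put $\mu(0)=\infty$. Tensor
products and finite pullbacks of semistable bundles are semistable,
\cite[\S6.4]{Laz04}. It follows that
\begin{equation}
\label{e_mu}
\begin{gathered}
\mu(e+e')\geq\min\{\mu(e),\mu(e')\},\qquad \mu(e\otimes e')\geq\mu(e)+\mu(e'),\\
\mu(\phi(e))\geq\mu(e)\quad\text{for every map of bundles }\phi.
\end{gathered}
\end{equation}

Let $L$ be a line bundle on $U$. By a \emph{section} of $L$ we will mean a
meromorphic section which is holomorphic at a general point of $C'$. The $n$-jet
of a section is a meromorphic section of the vector bundle
$\J^n(L)=\gamma^*\PP^n(L)/\text{torsion}$.

\begin{defn}
The {\bf slope} of a section $s$ is $\rho(s)=\inf_n\mu(j^ns)$.
\end{defn}

By \eqref{e_mu} we have $\rho(s+s')\geq\min\{\rho(s),\rho(s')\}$, and
$\rho(s)\geq0$ if $s$ is holomorphic. A differential operator
$D\colon L_1\times\dots\times L_N\to L$ of order $\leq d$ between line bundles
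induces maps of bundles $\bigotimes\J^{n+d}(L_i)\to\J^n(L)$ for all $n$. Hence
\begin{equation}
\label{e_operator}
\rho\big(D(s_1,\dots,s_N)\big)\geq\rho(s_1)+\dots+\rho(s_N).
\end{equation}
In particular $\rho(ss')\geq\rho(s)+\rho(s')$.

\begin{lemma}
\label{l_lower}
There is a constant $c$ such that $\mu_{\min}(\J^n(L))\geq L\cdot B-c$ for all
$n$ and $L$. In particular $\rho(s)\geq L\cdot B-c$ for every section $s$ of
$L$.
\end{lemma}
\begin{proof}
Call an ideal sheaf $\mathfrak a\subset\OO_X$ \emph{good} if there is a constant
$c$ such that
\[
\mu_{\max}(\E)\geq L\cdot B-c
\]
whenever $L$ is a line bundle on $U$, $\E$ is a vector bundle on $B$, and
$D\colon L\to\gamma_*\E$ is a nonzero differential operator which kills
$\mathfrak aL$. It suffices to show that the zero ideal is good, since we may
take $\E$ to be the last Harder--Narasimhan quotient of $\J^n(L)$. As $\E$ is
torsion free, whether $D$ kills a subsheaf can be checked at general points of
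$C'$.

Suppose that the zero ideal is not good. Let $\mathfrak a$ be maximal among the
ideals which are not good, and let $V\subset X$ be the subscheme it defines.
Then $V$ contains $C$, as otherwise there is no operator $D$ to consider. In
each of the following cases we show that $\mathfrak a$ is good, a contradiction.

\emph{$V$ is not integral.} There are an ample line bundle $M$ on $X$ and
nonzero $s,s'\in H^0(V,M|_V)$ with $ss'=0$. Either $D$ kills
$(\mathfrak a,s)L$, or $D\circ s$ is a nonzero operator on
$L'=L\otimes p^*M^{-1}$ which kills $(\mathfrak a,s')L'$. Both of these larger
ideals are good, and $L\cdot B-L'\cdot B$ is a constant.

\emph{$V$ is integral and $V\neq C$.} Take $0\neq s\in H^0(V,M|_V)$ with
$M\cdot C<0$. Then $s$ vanishes on $C$, so $D\circ s^k=0$ once $k$ exceeds the
order of $D$. Let $k\geq0$ be maximal with $D\circ s^k\neq0$. This is an
operator on $L'=L\otimes p^*M^{-k}$ which kills $(\mathfrak a,s)L'$. The ideal
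$(\mathfrak a,s)$ is good, and $L'\cdot B\geq L\cdot B$.

\emph{$V=C$.} Now $D$ factors through $L|_{C'}$. Let
$\gamma_*\OO_B(-Q)\subset\OO_{C'}$ be the conductor. Then $D$ restricts to a
nonzero differential operator $\gamma^*L(-Q)\to\E$ on $B$. Its coefficients are
holomorphic even above the singular points of $C'$, because in a local
coordinate $t$ they are recovered from its values on $1,t,t^2,\dots$. If its
order is $k$, then its symbol is a nonzero linear map
$\gamma^*L(kK_B-Q)\to\E$. Since $\deg K_B\geq0$, we get
$\mu_{\max}(\E)\geq L\cdot B-\deg Q$.
\end{proof}

We regard elements of $\Lambda=\OO_{X,C}$ as sections of $\OO_U$.

\begin{lemma}
\label{l_w}
The formula $w(f)=\lim_k\rho(f^k)/k$ defines an order function on $\Lambda$
which is finite on nonzero elements. If a section $e$ of $L$ generates $L$ at a
general point of $C'$, then
\begin{equation}
\label{e_twist}
w(f)\geq\rho(fe)-L\cdot B.
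\end{equation}
\end{lemma}
\begin{proof}
The limit exists because $\rho(f^k)$ is superadditive in $k$, and it is
non-negative by Lemma \ref{l_lower}.

To prove finiteness, take a projective resolution $\widetilde U$ of a
neighborhood of $C'$ in $U$, and a finite cover $\psi\colon\widetilde B\to B$
such that $\gamma\circ\psi$ lifts to
$\tilde\gamma\colon\widetilde B\to\widetilde U$. Pulling back jets gives a map
$\psi^*\J^n(\OO_U)\to\tilde\gamma^*\PP^n(\OO_{\widetilde U})$. The target has a
filtration with quotients
$\operatorname{Sym}^i\tilde\gamma^*\Omega^1_{\widetilde U}$ for $i\leq n$, so
its slopes are at most $c'n$ for some constant $c'$. If $f\neq0$ has
multiplicity $a$ at a general point of $\tilde\gamma(\widetilde B)$, then
$j^{ak}(f^k)$ has nonzero image. Hence $\deg(\psi)\,\rho(f^k)\leq c'ak$, and
$w(f)<\infty$.

It is clear that $w(fg)\geq w(f)+w(g)$ and $w(f^k)=kw(f)$, so $w(1)=0$. For
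$f\neq0$ we have
\begin{equation}
\label{e_uniform}
\rho(f^i)\geq iw(f)-o(k)\qquad\text{uniformly for }0\leq i\leq k.
\end{equation}
Expanding $(f+g)^k$ therefore gives $w(f+g)\geq\min\{w(f),w(g)\}$. Finally,
Lemma \ref{l_lower} applied to $L^{-k}$ gives
\[
\rho(f^k)\geq k\rho(fe)+\rho(e^{-k})\geq k\rho(fe)-kL\cdot B-c,
\]
which proves \eqref{e_twist}.
\end{proof}

\subsection{Proof of Theorem \ref{t_curve}}
Let $\sigma,\tau,Z,l,h$ be as in Section \ref{s_order}, let $w$ be as in Lemma
\ref{l_w}, and put
\[
\kappa=(p^*K_\F+\epsilon T)\cdot B.
\]
We check that \eqref{e_bracket} holds with $b=w(Z)-\kappa$.

Let $f_1,f_2\in\Lambda$ be nonzero. The rational section $e=h\sigma^{-l}$
generates $\OO(lK_\F)$ at the generic point of $C$. So we may write
$(df_1\wedge df_2|_\F)^l=ge$ with $g\in\Lambda$, and then
$\sigma(df_1\wedge df_2)^l=gh$. Let $d$ be a multiple of $3l$. By
\eqref{e_hurwitz} the Wronskian of $\F_U$ takes values in the line bundle
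$\OO(m(p^*K_\F+\epsilon T))$, and by Lemma \ref{l_wronskian} it sends
$(f^\beta)_\beta$ to $(ge)^{m/l}$. Now \eqref{e_twist}, \eqref{e_operator} and
\eqref{e_uniform} give
\[
\frac ml\,w(g)\geq\sum_\beta\rho(f^\beta)-m\kappa
\geq m\big(w(f_1)+w(f_2)-\kappa\big)-N\cdot o(d).
\]
Divide by $m=Nd/3$ and let $d\to\infty$. We obtain
\[
w\big(\sigma(df_1\wedge df_2)\big)\geq\frac{w(g)+w(h)}{l}
\geq w(f_1)+w(f_2)+w(Z)-\kappa,
\]
which is the first inequality of \eqref{e_bracket}. The same argument for the
rank 3 foliation $T_U$, with $p^*K_X+T$ in place of $p^*K_\F+\epsilon T$, gives
the second one for some $b'$.

Proposition \ref{p_order} now shows that $\kappa\geq\sum\delta_jw(D_j)$.
Applying \eqref{e_twist} to the holomorphic section which defines a Cartier
multiple of $p^*D_j$ gives $w(D_j)\geq-p^*D_j\cdot B$. Therefore
\[
\big(p^*(K_\F+\Delta)+\epsilon T\big)\cdot B\geq0.
\]
If $C$ were not rational this would read $(K_\F+\Delta)\cdot C\geq0$, contrary
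to assumption. So $C$ is rational, and the inequality reads
$2(K_\F+\Delta)\cdot C+4\epsilon\geq0$. Hence $(K_\F+\Delta)\cdot C\geq-2$ and
$\epsilon=1$, which means that $C$ is not strongly transverse. \qed

\section{The cone theorem}

The remaining argument is standard. We use exposed rays as in \cite{Spi20}, and
we pass to the limit in bend and break as in \cite{KMM94}.

\begin{proof}[Proof of Theorem \ref{t_cone}]
Let $R$ be a $(K_\F+\Delta)$-negative ray which is exposed, meaning that
$R=\NE(X)\cap H^\perp$ for some nef $\R$-divisor $H$. We first show that $R$ is
spanned by a curve as in the statement.

After scaling $H$, the divisor $A=H-(K_\F+\Delta)$ is ample by Kleiman's
criterion. Since $H$ is not ample, the Nakai--Moishezon criterion for
$\R$-divisors, \cite[Theorem 2.3.18]{Laz04}, gives a subvariety $W$ of dimension
$n\geq1$ with $H^n\cdot W=0$. Take $n$ maximal. Then $H$ is big on every
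subvariety of larger dimension.

Suppose that $n=1$, so that $W$ spans $R$. If $V\supsetneq W$ is a subvariety,
then $H-\eta A$ is big on $V$ and negative on $W$ for small $\eta>0$, and so is
any nearby $\Q$-divisor. Hence $W$ is isolated. By Theorem \ref{t_curve} and
Lemma \ref{l_tangent} it is a rational curve tangent to $\F$, and
$(K_\F+\Delta)\cdot W\geq-2$.

Suppose that $n\geq2$. Let $k<n$ be maximal with $H^k\cdot A^{n-k}\cdot W>0$,
and put $\zeta=H^k\cdot A^{n-k-1}\cdot W$. Then
$H\cdot\zeta=0<A\cdot\zeta$, and every prime divisor other than $W$ is
non-negative on $\zeta$. If $W=X$, put $\G=\F$ and $D=K_\F$. If $W$ is a
surface, let $\G$ be the foliation on $W^\nu$ from Proposition
\ref{p_adjunction} and put $D=K_\F+\epsilon(W)W$. In this second case $H$ is
numerically the sum of an ample and an effective divisor, which forces
$W\cdot\zeta<0$. By Remark \ref{r_coeff} we have in both cases
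\[
D\cdot\zeta\leq(K_\F+\Delta)\cdot\zeta=-A\cdot\zeta.
\]
Moreover $D|_{W^\nu}-K_\G$ is $\Q$-linearly equivalent to an effective divisor.

For each integer $j\geq1$, apply Theorem \ref{t_bb} on $W^\nu$ with ample
$\Q$-divisors close to the factors of $\zeta$, and with a $\Q$-divisor $M$ such
that $M-(A+jH)$ is ample and small. We get a rational curve $\Sigma_j\subset X$
which meets the smooth locus of $X$ and $\F$, is tangent to $\F$, and satisfies
\[
(A+jH)\cdot\Sigma_j\leq2n+1/j.
\]
Curves of bounded $A$-degree have finitely many numerical classes, so one class
$[\Sigma]$ occurs for infinitely many $j$. Then $H\cdot\Sigma=0$, so $\Sigma$
spans $R$, and $-(K_\F+\Delta)\cdot\Sigma=A\cdot\Sigma\leq6$.

Now fix an ample divisor $A_0$, and let $P$ be the compact convex set
$\NE(X)\cap\{A_0=1\}$. Let $P'\subset P$ consist of the classes
$[L]/(A_0\cdot L)$, where $L$ is a rational curve tangent to $\F$ with
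$-6\leq(K_\F+\Delta)\cdot L<0$. For each $\eta>0$ only finitely many points of
$P'$ satisfy $K_\F+\Delta\leq-\eta$, since these have $A_0\cdot L\leq6/\eta$.
Hence $P'\cup P_{K_\F+\Delta\geq0}$ is compact, and so is its convex hull.

We have shown that this set contains every exposed point of $P$. By
Straszewicz's theorem, \cite[Theorem 18.6]{Roc70}, the exposed points are dense
among the extreme points, so its convex hull is $P$. This is the required
decomposition. It also shows that every negative extreme point of $P$ lies in
$P'$, which gives local discreteness.
\end{proof}

\begin{remark}
Suppose only that $X$ is a normal projective $\Q$-factorial threefold and that
$(\F,\Delta)$ is log canonical. Omitting Lemma \ref{l_tangent}, the same proof
gives all of Theorem \ref{t_cone} except the tangency of those $L_i$ which lie
in $\sing(X)\cup\sing(\F)$.
\end{remark}

\end{document}
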